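\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\mpair}{m_{\textnormal{pair}}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of two off-diagonal hypergraph Ramsey bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete proved that
$r(H,K_{n,n,n}^{(3)})\ge 2^{\Omega_H(n\log n)}$ for every $3$-uniform hypergraph $H$ of pair
density at least $1/2$. The difficulty lies in one counting estimate, for which earlier proofs use
a multi-stage exposure argument or the hypergraph container theorem. We prove this estimate in half
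a page with the pigeonhole principle, and so obtain a short and self-contained proof of the theorem.
We also give a short proof of their second result, that some linear hypergraph $F$ on $k$ vertices
has $r(F,K_n^{(3)})$ superpolynomial in $n$, improving their lower bound to
$2^{(\log n)^{\Omega(k/\log k)}}$.
\end{abstract}

\section{Introduction}

For $3$-uniform hypergraphs ($3$-graphs) $H$ and $H'$, the \emph{Ramsey number} $r(H,H')$ is the
least $N$ for which every red/blue coloring of the triples of an $N$-element set contains a red $H$
or a blue $H'$. In the off-diagonal problem, $H$ is fixed and $H'$ is the clique $K_n^{(3)}$ or the
complete tripartite $3$-graph $K_{n,n,n}^{(3)}$, with $n$ large.

The analogous numbers for graphs grow polynomially, by the theorem of Erd\H{o}s and
Szekeres~\cite{ESz}. For $3$-graphs, three edges are enough to force exponential growth:
Erd\H{o}s and Hajnal~\cite{EH} showed that the $3$-graph $K_4^-$ with four vertices and three edges
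satisfies
\[
2^{\Omega(n)}\le r(K_4^-,K_n^{(3)})\le 2^{O(n\log n)}.
\]
Fox and He~\cite{FH} proved by an entropy argument that the upper bound gives the truth, both for
$K_4^-$ and for the link of any odd cycle. Conlon, Fox, Gunby, He, Mubayi, Suk and
Verstra\"ete~\cite{CFGHMSV} then extended the lower bound to a much larger class. Their result is
expressed through the pair density $\mpair(H)$, whose definition we recall in
Section~\ref{sec:density}. Our main purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{CFGHMSV}}]\label{thm:main}
Every $3$-graph $H$ with $\mpair(H)\ge\frac12$ satisfies
$r(H,K_{n,n,n}^{(3)})\ge 2^{\Omega_H(n\log n)}$.
\end{thm}

The same bound follows for $r(H,K_n^{(3)})$. As shown in~\cite{CFGHMSV}, the hypothesis holds for
links of odd cycles and for tight cycles of length not divisible by three, and in these cases the
theorem is sharp.

We keep the construction of~\cite{CFGHMSV}, in which pairs are labeled at random and the color of a
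triple depends on its three labels. The hard part is to show that a given complete tripartite
$3$-graph is very unlikely to be blue. In~\cite{CFGHMSV}, this is done by exposing the labels one
vertex at a time, tracking two potential functions and counting the steps at which one of them
falls slowly. More recently, Mulrenin and Pohoata~\cite{MP} and Bai, Hu, Liu and Wang~\cite{BHLW}
derived estimates of this kind, in all uniformities, from the hypergraph container
theorem~\cite{BMS,ST}. This gives the short proof of the Fox--He bound for $K_4^-$ in~\cite{MP}, and
the counting lemma of~\cite[Section 3.2]{MP} can be used to prove Theorem~\ref{thm:main} as well.

Our proof of the estimate, Lemma~\ref{lem:count} below, needs no exposure process, entropy or
containers. Given a blue labeling, we enlarge the three labels of each triple to three lists whose
product is still blue. One of the three lists must be small, and small lists give a short
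description of the labeling. Several ingredients have precedents. Fox and He~\cite{FH} also sort
labelings into three families of low entropy. The first of our three kinds of list appears
in~\cite{CFGHMSV}, as does a union bound over all values of a list, a device which is also familiar
from the work of Kahn~\cite{Ka} and Galvin and Tetali~\cite{GT} on counting homomorphisms. The new
point is to define the lists successively, each from those before it, and to make the second kind
depend only on a block of vertices. This makes all the required lists cheap to write down.

The second main result of~\cite{CFGHMSV} concerns \emph{linear} $3$-graphs, those in which no pair
of vertices lies in two edges. It gives, for large $k$, a linear $F$ on $k$ vertices with
$r(F,K_n^{(3)})>2^{c_k(\log n)^{\sqrt k/(128\log^5k)}}$. He, Nie, Wigderson and Yu~\cite{HNWY}
lifted this to higher uniformities. Gishboliner, Hajebi and Li~\cite{GHL} have since determined all
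$3$-graphs $H$ for which $r(H,K_n^{(3)})$ is superpolynomial, with a lower bound of the form
$2^{(\log n)^{1+\Omega(1/e(H))}}$. We give a short proof of the result of~\cite{CFGHMSV} with a
larger exponent.

\begin{thm}\label{thm:linear}
If $k$ is large enough, then some linear $3$-graph $F$ with $k$ vertices satisfies
\[
r(F,K_n^{(3)})>2^{(\log n)^{k/(4000\log k)}}
\]
for all $n$ that are sufficiently large in terms of $k$.
\end{thm}

Here too the coloring comes from~\cite{CFGHMSV}, but a single union bound replaces the
pseudorandomness conditions on $F$ and the iterative partition used there.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:linear} in
Section~\ref{sec:linear}. The two sections are independent, and neither relies on an outside result.
Section~\ref{sec:remarks} contains two further remarks. Logarithms are to base $e$ unless a base is
shown.

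\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We recall the definition of pair density in Section~\ref{sec:density} and describe the coloring in
Section~\ref{sec:construction}. The new argument is in Section~\ref{sec:blue}.

\subsection{Pair density}\label{sec:density}

Let $H$ be a $3$-graph with at least one edge, and let $\partial H$ be the set of pairs that lie in
an edge of $H$. The following definitions are from~\cite{CFGHMSV}.

\begin{definition}
An \emph{oriented $3$-graph} on a set $L$ of labels is a set $G\subseteq L^3$ in which no member is
a rearrangement of another. Given an ordering of $V(H)$, a \emph{pair homomorphism} from $H$ to $G$
is a labeling $f:\partial H\to L$ under which each edge $u<v<w$ receives a triple
$(f(uv),f(vw),f(uw))$ that has distinct entries and belongs to $G$.
\end{definition}

\begin{definition}
For a subgraph $H'\subseteq H$ with at least one edge, let $v_f(H')$ be the number of labels used on
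$\partial H'$ and $e_f(H')$ the number of different triples received by the edges of $H'$. The
\emph{pair density} $\mpair(H)$ is the minimum of $\max_{H'}e_f(H')/v_f(H')$ over all orderings of
$V(H)$ and all pair homomorphisms $f$ from $H$ to an oriented $3$-graph.
\end{definition}

\subsection{The construction}\label{sec:construction}

Fix $H$ with $\mpair(H)\ge\frac12$, and put $h=\binom{v(H)}2\ge3$ and $\eps=1/(4h)$. For $n$ large
in terms of $h$, set
\[
t=\lfloor\sqrt{n/3}\rfloor,\qquad m=t^2,\qquad
N=\lfloor t^{\eps m/10}\rfloor=2^{\Omega_H(n\log n)}.
\]
Call a set \emph{small} if it has fewer than $t^{1-\eps}$ elements. The next lemma is
\cite[Lemma 2.4]{CFGHMSV}, and we include its proof by the deletion method.

\begin{lemma}\label{lem:palette}
There is a set $G\subseteq[t]^3$ with the following properties.
\begin{enumerate}
\item Every $S\subseteq[t]$ with $1\le|S|\le h$ satisfies $|G\cap S^3|<|S|/2$.
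\item If $X,Y,Z\subseteq[t]$ and $X\times Y\times Z$ is disjoint from $G$, then one of $X,Y,Z$ is
small.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each element of $[2t]^3$ independently with probability $p=t^{-2+4\eps}$. The expected number
of sets $S\subseteq[2t]$ violating the first property is at most
\[
\sum_{s=1}^h(2t)^s\,2^{s^3}p^{s/2}=O_h(t^{2\eps h})=O_h(\sqrt t).
\]
The probability that some $X,Y,Z\subseteq[2t]$ violate the second is at most
$2^{6t}\exp(-pt^{3-3\eps})=2^{6t}\exp(-t^{1+\eps})=o(1)$. Hence some outcome has the second property
and at most $t$ violations of the first. Delete one element from each violating set and restrict to
$t$ of the remaining elements.
\end{proof}

Now choose $f:\binom{[N]}2\to[t]$ uniformly at random. Color a triple $u<v<w$ red if
$(f(uv),f(vw),f(uw))\in G$, and blue otherwise.

No choice of $f$ produces a red $H$. Indeed, property 1 for $|S|\le3$ shows that $G$ is oriented and
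that its triples have distinct entries, so $f$ restricts to a pair homomorphism on any red copy of
$H$. Since $\mpair(H)\ge\frac12$, some subgraph $H'$ of that copy has $e_f(H')\ge v_f(H')/2$, and
then $S=f(\partial H')$ violates property 1.

\subsection{Counting blue labelings}\label{sec:blue}

Let $x,y,z$ be $m\times m$ arrays with entries in $[t]$. Call $(x,y,z)$ a \emph{blue labeling} if
$(x_{ij},y_{jk},z_{ik})\notin G$ for all $i,j,k\in[m]$. The following estimate uses only property 2
and the relation $m=t^2$.

\begin{lemma}\label{lem:count}
There are at most $3m\,4^{m^2}t^{(3-\eps/3)m^2}$ blue labelings.
\end{lemma}

\begin{proof}
Call a subset of $[t]^3$ \emph{blue} if it is disjoint from $G$. Split $[m]$ into $t$ blocks of size
$t$, and write $B(i)$ for the block containing $i$. Given a blue labeling, define the following
\emph{lists}, for all $i,j,k\in[m]$ and all blocks $B$:
\begin{align*}
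Z_{ik}&=\{c\in[t]:\ \{x_{ij}\}\times\{y_{jk}\}\times\{c\}\text{ is blue for all }j\in[m]\},\\
Y_{Bjk}&=\{b\in[t]:\ \{x_{ij}\}\times\{b\}\times Z_{ik}\text{ is blue for all }i\in B\},\\
X_{ijk}&=\{a\in[t]:\ \{a\}\times Y_{B(i)jk}\times Z_{ik}\text{ is blue}\}.
\end{align*}
We have $z_{ik}\in Z_{ik}$ because the labeling is blue, $y_{jk}\in Y_{Bjk}$ by the first line, and
$x_{ij}\in X_{ijk}$ by the second. By the third line, $X_{ijk}\times Y_{B(i)jk}\times Z_{ik}$ is
blue, so one of its three sides is small. Some side is therefore small for at least a third of the
triples $(i,j,k)$. Averaging over $j$, $i$ or $k$, respectively, we see that one of the three cases
below holds. In each case, we record data that determine the relevant lists.

\medskip
\noindent\emph{Case 1: $Z_{ik}$ is small for at least $m^2/3$ pairs $(i,k)$.}
Record $x$ and $y$. These determine every $Z_{ik}$.

\medskip
\noindent\emph{Case 2: for some block $B$, $Y_{Bjk}$ is small for at least $m^2/3$ pairs $(j,k)$.}
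Record $x$, $z$, the block $B$ and the $tm$ lists $Z_{ik}$ with $i\in B$. These determine $Y_{Bjk}$
for all $j,k$.

\medskip
\noindent\emph{Case 3: for some $k$, $X_{ijk}$ is small for at least $m^2/3$ pairs $(i,j)$.}
Record $y$, $z$, the index $k$ and, for this $k$ only, the $m$ lists $Z_{ik}$ and the $tm$ lists
$Y_{Bjk}$. These determine $X_{ijk}$ for all $i,j$.

\medskip
A record consists of two arrays, at most one index or block, and at most $2tm$ subsets of $[t]$. So
in each case the number of possible records is at most
$t^{2m^2}\cdot m\cdot(2^t)^{2tm}=m\,4^{m^2}t^{2m^2}$. Given the record, every entry of the remaining
array lies in a known list, and at least $m^2/3$ of these lists are small. This leaves at most
$t^{(1-\eps/3)m^2}$ possibilities for that array. Summing over the three cases gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\ge3m$, a blue $K_{n,n,n}^{(3)}$ contains a blue $K_{3m,3m,3m}^{(3)}$. Let $I$ be the lowest
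third of the part whose $m$th element comes first. Among the other two parts, let $J$ be the middle
third of the one whose $2m$th element comes first, and let $K$ be the highest third of the remaining
part. Then $I$ lies entirely below $J$, and $J$ entirely below $K$.

There are at most $N^{3m}$ choices of three $m$-element sets $I,J,K$ in this position. For each
choice, the values of $f$ on $I\times J$, $J\times K$ and $I\times K$ form three independent,
uniformly random arrays, and these are a blue labeling if all triples in $I\times J\times K$ are
blue. By Lemma~\ref{lem:count}, a blue $K_{n,n,n}^{(3)}$ appears with probability at most
\[
N^{3m}\cdot3m\,4^{m^2}t^{-\eps m^2/3}\le3m\bigl(4t^{-\eps/30}\bigr)^{m^2}<1
\]
for large $n$. Hence $r(H,K_{n,n,n}^{(3)})>N$.
\end{proof}

\section{Linear hypergraphs versus cliques}\label{sec:linear}

We turn to Theorem~\ref{thm:linear}, first choosing $F$ and then defining the coloring. Throughout
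this section, $k$ is a large fixed integer and $d=\lfloor k/(600\log k)\rfloor$.

Order the strings in $\{0,1\}^m$ lexicographically, and let $\delta(u,v)\in[m]$ be the first
coordinate at which distinct strings $u$ and $v$ differ. If $u<v$, then $u$ has a $0$ there and $v$
has a $1$. Since the strings with a given prefix form an interval, any $v_1<\dots<v_k$ satisfy
\begin{equation}\label{eq:min}
\delta(v_a,v_b)=\min_{a\le i<b}\delta(v_i,v_{i+1})\qquad\text{for all }a<b.
\end{equation}

\subsection{Choosing $F$}

We take a maximal linear subgraph of a random $3$-graph, in the same way that
Erd\H{o}s~\cite{Er} took a maximal triangle-free subgraph of a random graph.

\begin{lemma}\label{lem:F}
There is a linear $3$-graph $F$ on $[k]$ with the following property. For every $m$, every
identification of the vertices of $F$ with distinct strings in $\{0,1\}^m$ and every
$\phi:[m]\to[d]$, some edge $u<v<w$ of $F$ satisfies $\phi(\delta(u,w))=\phi(\delta(v,w))$.
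\end{lemma}

\begin{proof}
Each identification and each $\phi$ define a set $T\subseteq\binom{[k]}3$, consisting of the triples
that satisfy this equation. We need $F$ to meet every such $T$.

List the vertices in increasing order as $v_1,\dots,v_k$. By~\eqref{eq:min}, $T$ is determined by
this listing, the relative order of the $k-1$ numbers $\delta(v_i,v_{i+1})$ and their images under
$\phi$. There are thus at most $k^{3k}$ sets $T$. If $w$ has $i$ predecessors $u$, then the value of
$\phi(\delta(u,w))$ splits them into at most $d$ classes, and by convexity at least $i^2/(2d)-i/2$
pairs lie within a class. Therefore
\[
|T|\ge\sum_{i=0}^{k-1}\Bigl(\frac{i^2}{2d}-\frac i2\Bigr)=(1-o(1))\frac{k^3}{6d}\ge96k^2\log k.
\]

Let $R$ contain each triple of $[k]$ independently with probability $p=1/(12k)$, and let $F$ be a
maximal linear subgraph of $R$. Fix $T$. For a triple $\tau\notin T$, let $b_\tau$ be the number of
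triples of $T$ that share a pair with $\tau$, so that $b_\tau\le3k$ and
$\sum_{\tau\notin T}b_\tau\le3k|T|$. Reveal $R\setminus T$ and put
$W=\sum_{\tau\in R\setminus T}b_\tau$. At least $|T|-W$ triples of $T$ share no pair with a member of
$R\setminus T$. If $F$ misses $T$, then by maximality none of them belongs to $R$. Using
$e^s-1\le2s$ for $0\le s\le1$, we obtain
\[
\Pr(F\cap T=\emptyset)\le\EE\,e^{-p(|T|-W)}
=e^{-p|T|}\prod_{\tau\notin T}\bigl(1+p(e^{pb_\tau}-1)\bigr)
\le e^{-p|T|+6p^2k|T|}=e^{-|T|/(24k)}\le k^{-4k}.
\]
A union bound over the sets $T$ completes the proof.
\end{proof}

As in~\cite{CFGHMSV}, we also need a sparse random graph from which to step up.

\begin{lemma}\label{lem:graph}
For $m$ large in terms of $k$, there is a graph $\Gamma$ on $[m]$ with fewer than $\exp(m^{5/d})$
independent sets in which every subgraph on at most $k$ vertices is $d$-colorable.
\end{lemma}

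\begin{proof}
Take $\Gamma=G(m,q)$ with $q=m^{-4/d}$. The probability that, for some $1\le s\le k$, some $s$
vertices span at least $sd/2$ edges is at most $\sum_{s=1}^km^s2^{s^2}q^{sd/2}=o(1)$. Outside this
event, every subgraph on at most $k$ vertices has a vertex of degree less than $d$, so all such
subgraphs can be colored greedily with $d$ colors. With $a=\lceil3q^{-1}\log m\rceil$, an independent
set of size $a$ exists with probability at most $m^a\exp(-q\binom a2)=o(1)$. If there is none, then
the number of independent sets is at most $(m+1)^a<\exp(m^{5/d})$.
\end{proof}

\subsection{Stepping up}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $m=\lfloor(\log n)^{d/5}\rfloor$, and take $F$ and $\Gamma$ from Lemmas~\ref{lem:F}
and~\ref{lem:graph}. Color a triple $u<v<w$ in $\{0,1\}^m$ red if $\delta(u,w)$ and $\delta(v,w)$ are
adjacent in $\Gamma$, and blue otherwise. This is a reformulation of the stepping-up coloring
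in~\cite[Section 3.2]{CFGHMSV}.

Consider any copy of $F$ in $\{0,1\}^m$. By~\eqref{eq:min}, $\delta$ takes fewer than $k$ values on
its pairs. Choose $\phi:[m]\to[d]$ so that it properly colors the subgraph of $\Gamma$ induced by
these values. The edge supplied by Lemma~\ref{lem:F} is then blue, so there is no red $F$.

Now let $A$ be a blue clique. For each $w\in A$, the set $D(w)=\{\delta(u,w):u\in A,\ u<w\}$ is
independent in $\Gamma$, and $w$ has a $1$ at every coordinate in $D(w)$. If $v<w$ are in $A$, then
$v$ has a $0$ at $\delta(v,w)$, so this coordinate lies in $D(w)\setminus D(v)$. The sets $D(w)$ are
therefore distinct, which gives $|A|<\exp(m^{5/d})\le n$.

It follows that $r(F,K_n^{(3)})>2^m$. Since $d/5>k/(4000\log k)$, this proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The role of the blocks}

In Lemma~\ref{lem:count}, a list costs $t$ bits to record, whereas a small list saves only about
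$\eps\log_2t$ bits on each entry that it confines. We cannot afford one list for each entry. With a
single block, Case 2 would record $m^2$ lists, and with blocks of size one, Case 3 would do so.
Blocks of size $\sqrt m$ bring the cost in both cases down to $O(1)$ bits per entry. The argument
applies to any $G$ with property 2, so it can also replace the container theorem in the proof for
$K_4^-$ in~\cite[Section 2]{MP}.

\subsection{The exponent for linear hypergraphs}

The coloring of Section~\ref{sec:linear} cannot give an exponent above $k-2$, whatever the choice of
$\Gamma$ and of the $k$-vertex $3$-graph $F$. If $c_1<\dots<c_{k-1}$ form a clique in $\Gamma$, then
the $k$ strings with supports $\{c_1,\dots,c_i\}$, $0\le i<k$, form a red clique. If $S$ is
independent in $\Gamma$, then the $2^{|S|}$ strings supported within $S$ form a blue clique. To avoid
a red $F$ and a blue $K_n^{(3)}$, we therefore need $m=O_k((\log n)^{k-2})$, by the
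Erd\H{o}s--Szekeres bound~\cite{ESz}. So, for this coloring, the exponent in
Theorem~\ref{thm:linear} is best possible up to a factor of $O(\log k)$. We do not know whether that
factor can be removed.

\end{document}
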